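\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}

\begin{document}

\title[Spaces of geodesic embeddings in flat tori]{The Diffeomorphism Types of Spaces of Geodesic Embeddings in Flat Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{geodesic triangulations, graph embeddings, Tutte's embedding}

\begin{abstract}
We prove that the deformation space of an $n$-vertex geodesic triangulation of a flat torus is diffeomorphic to $\T^2\times\R^{2n-2}$. The same holds for every connected geodesic graph that is not null-homotopic, with no convexity assumption on its faces. For an arbitrary finite geodesic graph, the deformation space is weakly homotopy equivalent to the space of all embeddings in its isotopy class. The proofs use Tutte's embedding theorem to contract one edge at a time.
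\end{abstract}

\maketitle

\section{Introduction}

Luo-Wu-Zhu \cite{LWZ2} showed that the geodesic triangulations of a flat torus with a given combinatorial type form a space homotopy equivalent to a torus. In this paper we identify that space up to diffeomorphism, and we drop the assumption that the graph is a triangulation. An embedding of a graph in a torus is \textit{essentially simple} if its lift to the plane has no loops and no multiple edges. Every geodesic embedding has this property. Our main results are the following.

\begin{theorem}\label{main}
Let $\psi$ be an essentially simple embedding of a connected graph with $n$ vertices in a flat torus. The space of geodesic embeddings isotopic to $\psi$ is diffeomorphic to $\T^2\times\R^{2n-2}$, unless $n\geq2$ and $\psi$ is null-homotopic. In that case it is diffeomorphic to $\T^3\times\R^{2n-3}$.
\end{theorem}

\begin{theorem}\label{fary}
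Let $\psi$ be an essentially simple embedding of any finite graph in a flat torus. The inclusion of the space of geodesic embeddings isotopic to $\psi$ into the space of all $C^1$ embeddings isotopic to $\psi$ is a weak homotopy equivalence.
\end{theorem}

Connelly-Henderson-Ho-Starbird \cite{CHHS} conjectured that a space of geodesic triangulations of a closed orientable surface of constant curvature has the homotopy type of the identity component of the isometry group. For flat tori this was proved in \cite{LWZ2}, and independently by Erickson-Lin \cite{EL}, who treated drawings with strictly convex faces. When nonconvex faces are allowed, the closest result we know is that of Chambers-Erickson-Lin-Parsa \cite{CELP}: the space is connected if the graph is essentially $3$-connected. Nonconvexity can matter, since Luo \cite{Luo} found nonconvex polygons whose spaces of triangulations, with the boundary fixed, are not contractible.

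The topological type of such spaces was first determined by Bloch-Connelly-Henderson \cite{BCH}, who obtained Euclidean spaces for triangulated convex polygons. For triangulations of negatively curved surfaces, contractibility was proved in \cite{LWZ1}. Luo-Rao-Wu-Zhu \cite{LRWZ} then obtained a homeomorphism to a Euclidean space from a theorem of Stallings \cite{St}. For the round sphere, a proof of the conjecture has been announced by Cerf \cite{Cerf}. Our method uses flatness, and we make no claim about curved surfaces.

Three ingredients come from earlier work. Induction by edge contraction goes back to Cairns \cite{Cairns}. Motions of all vertices along parallel lines are used in \cite{BCH,morph,CELP}, and it was observed in \cite{CELP,EL} that changing the weight of one edge produces a motion parallel to that edge. The rescaling of weights in Section \ref{sec:reach} is due to Erickson-Lin \cite{EL}. Our contribution is to contract an edge in all embeddings at once, and to obtain a product decomposition from doing so.

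\subsection{Set Up and the Main Theorems}
Since all flat tori are affinely equivalent, we take $\T^2=\R^2/\Z^2$. Let $G$ be a finite graph with vertex set $V$ and $n=|V|\geq1$. Loops and multiple edges are allowed, and each edge is identified with $[0,1]$. By an \textit{embedding} we mean an injective map $G\to\T^2$ that is a $C^1$ immersion on each edge, such that the edge ends at each vertex point in distinct directions. We use the $C^1$ topology on each edge. The isotopy class $\mathcal E(G,\psi)$ is the path component of $\psi$ in the space of embeddings.

A map $G\to\T^2$ is \textit{geodesic} if it has constant velocity on each edge. Let $Q(G)$ be the space of geodesic maps homotopic to $\psi$. Such a map lifts to a periodic straight-line drawing in $\R^2$, determined by the position $p_i$ of one lift of each vertex $i$. Thus $Q(G)$ is the quotient of $(\R^2)^V$ by lattice translations of the components of $G$. The embeddings form an open subset $\Gamma(G)\subset Q(G)$, and the \textit{deformation space} in the two theorems is
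$$
X(G,\psi)=\Gamma(G)\cap\mathcal E(G,\psi).
$$
For a triangulation, $\Gamma(G)$ is the space shown to be homotopy equivalent to $\T^2$ in \cite{LWZ2}, so it equals $X(G,\psi)$.

Suppose $G$ is connected and $X$ is a component of $\Gamma(G)$. Translating a chosen vertex to the origin gives $X\cong\T^2\times X_0$, where $X_0$ is open in $\R^{2n-2}$. The manifold $X_0\cong X/\T^2$ does not depend on the chosen vertex. Here and below, $\cong$ means diffeomorphic. Theorem \ref{fary}, whose proof does not use Theorem \ref{main}, shows that $X(G,\psi)$ is exactly one component of $\Gamma(G)$. So Theorem \ref{main} is a consequence of the next statement.

\begin{theorem}\label{pinned}
Let $G$ be connected and let $X$ be a component of $\Gamma(G)$. Then $X_0\cong S^1\times\R^{2n-3}$ if $n\geq2$ and $\psi$ is null-homotopic, and $X_0\cong\R^{2n-2}$ otherwise.
\end{theorem}

\subsection{Key Tool: Tutte's Embedding Theorem for Flat Tori}
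For a geodesic map $\varphi$ and a directed edge $a$, write $\varphi_a\in\R^2$ for the velocity of $\varphi$ along $a$. Given positive weights $w_a$ on the directed edges, $\varphi$ is \textit{balanced} if $\sum w_a\varphi_a=0$ at every vertex, the sum being over the edges leaving that vertex.

\begin{theorem}[Gortler-Gotsman-Thurston \cite{GGT}; see also {\cite[Theorem 1.3]{LWZ2}}]\label{tutte}
Let $T$ be a topological triangulation of $\T^2$ whose lift to $\R^2$ is a simplicial complex. Let $\varphi$ be a balanced geodesic map of its one-skeleton, homotopic to the inclusion. Then $\varphi$ is an embedding, and all triangles have positive signed area.
\end{theorem}

In \cite{LWZ2}, $T$ itself is assumed to be simplicial. The form above follows by passing to the cover $\R^2/N\Z^2$ for large $N$.

We also use the following fact. If a path of geodesic maps of $T$ starts at an embedding and all signed areas stay positive, then the path consists of embeddings. Indeed, the angle sums stay equal to $2\pi$, so the linear extensions are covering maps of degree one.

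\subsection{Outline of the Proof}\label{sec:outline}
Let $X$ be a component of $\Gamma(G)$. We call an edge $e=uv$ \textit{contractible} if
\begin{enumerate}
\item[(a)] there is no loop at $v$, and
\item[(b)] in the lift of an embedding in $X$, every $3$-cycle through a lift of $e$ bounds a triangle with no vertex in its interior.
\end{enumerate}
Condition (b) does not depend on the embedding, because $X$ is connected. Let $G/e$ be obtained by contracting $e$ to $u$ and identifying edges whose lifts acquire the same endpoints. We regard $Q(G/e)$ as the set of maps in $Q(G)$ that are constant on $e$.

Two lifted edges acquire the same endpoints only if they form a $3$-cycle with a lift of $e$. Otherwise they would be disjoint edges joining a lift $u_1v_1$ of $e$ to another lift $u_2v_2$. The pair $u_1u_2$, $v_1v_2$ is excluded by (a). The pair $u_1v_2$, $v_1u_2$ is excluded because these two segments have the same midpoint.

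Theorem \ref{pinned} and Theorem \ref{fary} rest on the following two propositions, respectively.

\begin{proposition}\label{contract}
Let $G$ be connected, let $X$ be a component of $\Gamma(G)$, and let $e$ be contractible. There is a component $Y$ of $\Gamma(G/e)$ such that $X_0\cong Y_0\times\R^2$, unless $G$ consists of $e$ alone. In that case $X_0\cong S^1\times\R$.
\end{proposition}

\begin{proposition}\label{subdivide}
Let $\psi$ be an essentially simple embedding of any graph $H$, and let $G$ be obtained by subdividing one edge of $H$ at a fixed parameter value. Then the inclusion $\Gamma(H)\to\Gamma(G)$ is a homotopy equivalence.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{pinned} assuming Proposition \ref{contract}]
We use induction on $n$. For $n=1$, $X_0$ is a point. Let $n\geq2$.

Suppose first that every vertex has a loop. Loops at different vertices are disjoint closed geodesics, so all loops are parallel and there is exactly one at each vertex. After a change of basis of $\Z^2$ they are horizontal. Choose lifts $(x_i,y_i)$ of the vertices, numbered so that
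$$
0=y_1<y_2<\dots<y_n<1,\qquad x_1=0.
$$
Every other edge crosses one of the $n$ annuli between the loops. Two edges across the same annulus differ by exactly one turn, and they have disjoint interiors as long as the annulus has positive width. So $X_0$ is the convex open set defined by the displayed inequalities, and $X_0\cong\R^{2n-2}$.

Now suppose some vertex has no loop. We find a contractible edge. If no $3$-cycle of the lift encloses a vertex, then any edge at a vertex without loops will do. Otherwise choose a $3$-cycle $\Delta$ enclosing the least positive number of vertices, and a vertex $v$ inside it. There is no loop at $v$, since a loop lifts to a complete line. Let $e$ be an edge at $v$. A $3$-cycle through $e$ lies in the closed triangle $\Delta$ and does not enclose $v$. By minimality it encloses no vertex, so $e$ is contractible.

Contracting $e$ does not change the image of the fundamental group in $\Z^2$. Also, $G$ is a single edge exactly when $n=2$ and $\psi$ is null-homotopic. Proposition \ref{contract} therefore completes the induction.
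\end{proof}

\subsection{Organization of this Paper}
Section 2 contains the proofs of Propositions \ref{contract} and \ref{subdivide}. Theorem \ref{fary} is deduced in Section 3. Section 4 gives the corresponding statements for the plane and for convex drawings.

\section{Proof of Propositions \ref{contract} and \ref{subdivide}}

Let $G$ be any graph, $X$ a component of $\Gamma(G)$, and $e=uv$ a contractible edge. For $q\in Q(G/e)$, a unit vector $d\in S^1$ and $r\geq0$, let $(q,d,r)$ represent the geodesic map of $G$ obtained from $q$ by moving $v$ by $rd$. This identifies $X$ with an open subset of $Q(G/e)\times S^1\times(0,\infty)$. We attach a boundary to $X$ by setting
\begin{align*}
B&=\{(q,d)\in\Gamma(G/e)\times S^1:\ (q,d,r)\in X\text{ for all small }r>0\},\\
Z&=X\cup(B\times\{0\}),
\end{align*}
and we write $B$ also for $B\times\{0\}$.

\begin{lemma}\label{split}
The set $Z$ is open in $Q(G/e)\times S^1\times[0,\infty)$. Each component of $B$ projects onto a component $Y$ of $\Gamma(G/e)$. If $e$ is a component of $G$, that component of $B$ is $Y\times S^1$. Otherwise it is the region between the graphs of two continuous functions $f<g$ on $Y$, when $d$ is measured as an angle from a fixed edge end.
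\end{lemma}

For $t\in\R^V$ and $z=(q,d,r)$, let $t\cdot z$ be obtained by moving each vertex $i$ by $t_id$. This keeps $d$ fixed and replaces $r$ by $r+t_v-t_u$. For $z\in Z$, let $\Sigma(z)$ be the component of $0$ in $\{t\in\R^V:t\cdot z\in Z\}$.

\begin{lemma}\label{convex}
For every $z\in Z$, the set $\Sigma(z)$ is convex.
\end{lemma}

\begin{lemma}\label{reach}
For every $z\in Z$, there is $t\in\Sigma(z)$ with $t\cdot z\in B$.
\end{lemma}

The last lemma is purely topological.

\begin{lemma}\label{product}
Let $N$ be a smooth manifold, let $Z$ be open in $N\times\R^m\times[0,\infty)$, and let $B$ be the part of $Z$ where the last coordinate vanishes. Suppose that for every $\nu\in N$, every component of the slice of $Z$ over $\nu$ is convex and meets $B$. Then $Z\setminus B\cong B\times\R$.
\end{lemma}

A slice may have several components, and these may merge as $\nu$ varies. This does happen for nonconvex faces, when two vertices can slide past each other.

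\subsection{Proof of the Propositions Assuming Lemmas \ref{split}--\ref{product}}

\begin{proof}[Proof of Proposition \ref{contract}]
Put $u$ at the origin, and let $Z_0$ and $B_0$ be the resulting parts of $Z$ and $B$. Let $d^\perp$ be the rotation of $d$ by $\pi/2$. For $i\neq u,v$ write $p_i=\xi_id^\perp+\eta_id$. In the coordinates $((d,\xi),\eta,r)$, the space $Z_0$ is open in
$$
(S^1\times\R^{n-2})\times\R^{n-2}\times[0,\infty).
$$
The components of its slices correspond to the sets $\Sigma(z)$ modulo constant vectors. They are convex and meet $B_0$ by Lemmas \ref{convex} and \ref{reach}. Lemma \ref{product} gives $X_0\cong B_0\times\R$, so $B_0$ is connected. By Lemma \ref{split}, $B_0\cong Y_0\times\R$, or $B_0\cong S^1$ if $G$ is a single edge.
\end{proof}

\begin{proof}[Proof of Proposition \ref{subdivide}]
Let $v$ be the new vertex and $e=uv$ one of the two new edges. Since $H$ is essentially simple, no $3$-cycle of the lift passes through a lift of $e$. So $e$ is contractible for every component $X$ of $\Gamma(G)$, and $G/e=H$.

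We claim that $Z$ deformation retracts onto $B$. The set
$$
\Sigma_0(z)=\{t\in\Sigma(z):t\cdot z\in B\}
$$
is convex and nonempty. Take $t\in\Sigma_0(z_0)$, with $t=0$ if $z_0\in B$. For $z$ near $z_0$, adjust the coordinate $t_v$ so that $t\cdot z$ has $r=0$. Since $Z$ is open and the segment from $z_0$ to $t\cdot z_0$ is compact, the adjusted vector lies in $\Sigma_0(z)$. A partition of unity now gives a continuous choice $\tau(z)\in\Sigma_0(z)$ that vanishes on $B$. The homotopy $(s,z)\mapsto(s\tau(z))\cdot z$ proves the claim.

In particular $B$ is nonempty and connected. By Lemma \ref{split}, it is a bundle of open intervals over a component $Y$ of $\Gamma(H)$. For $q\in\Gamma(H)$, let $d(q)$ be the direction at $u$ of the subdivided edge. The proof of Lemma \ref{split} shows that the directions $d$ for which $(q,d,r)$ is an embedding for all small $r>0$ form a single interval, which contains $d(q)$. So $q\mapsto(q,d(q))$ is a section of $B\to Y$, and hence a homotopy equivalence $Y\to Z$.

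Sliding $v$ along the straight edge shows that a point $q\in\Gamma(H)$ lies in $X$ exactly when $(q,d(q))\in B$, that is, when $q\in Y$. It also joins the section to the inclusion $Y\to X\subset Z$. Finally, $X\to Z$ is a homotopy equivalence, because $X$ is the interior of the manifold with boundary $Z$. So $Y\to X$ is a homotopy equivalence, for every component $X$.
\end{proof}

\subsection{Proof of Lemma \ref{split}}
Consider the edge ends of $G/e$ at the contracted vertex. Let $A_u$ be the set of those that come from $u$, and $A_v$ the set of those that come from $v$. An end produced by an identification may lie in both sets. Regard $d$ as an angle. Call $(q,d)\in\Gamma(G/e)\times S^1$ \textit{admissible} if the directions of these ends in $q$ are represented by real numbers $\alpha_a$ $(a\in A_u)$ and $\beta_b$ $(b\in A_v)$ such that
\begin{equation}\label{one}
d<\alpha_a<d+2\pi,\qquad d-\pi<\beta_b<d+\pi,
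\end{equation}
\begin{equation}\label{two}
\beta_b\leq\alpha_a\leq\beta_b+2\pi .
\end{equation}
If $a=b$, then \eqref{one} implies \eqref{two}. If $a\neq b$, then equality cannot hold in \eqref{two}. So admissibility is an open condition.

If \eqref{one} cannot be satisfied, then some edge overlaps $e$ in $(q,d,r)$ for all small $r>0$. Assume \eqref{one}, and let $a\neq b$. The ray from $u$ in direction $\alpha_a$ meets the ray from $v=u+rd$ in direction $\beta_b$ exactly when \eqref{two} fails. In that case the rays cross transversally, at distance $O(r)$ from $u$. Both alternatives persist under small changes of the directions. Hence if $(q,d)$ is not admissible, then $(q,d,r)$ fails to be an embedding for all small $r>0$.

Conversely, suppose $(q,d)$ is admissible, $(q',d')$ is close to it, and $r>0$ is small. In $(q',d',r)$, an edge at $u$ misses an edge at $v$ unless the two are identified in $G/e$, and $e$ overlaps no other edge. Two identified edges are sides of a triangle on $e$. This triangle is nondegenerate, since by \eqref{one} their direction is not $\pm d$. Any other two cells of the lift are disjoint in $q$, or leave a common vertex in distinct directions, and these are open conditions. So $(q',d',r)$ is an embedding. It follows that $B$ is a union of components of the admissible set, and that $Z$ is open.

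Fix a point of $B$, and let $Y$ be the component of $\Gamma(G/e)$ containing its projection. Continue the angles $\alpha_a,\beta_b$ along paths in $Y$. Distinct ends never point in the same direction, so the difference of two of these angles either is constant or avoids $2\pi\Z$. The differences are therefore single-valued continuous functions on $Y$. For the same reason, \eqref{two} and the inequalities $|\alpha_a-\alpha_{a'}|<2\pi$ and $|\beta_b-\beta_{b'}|<2\pi$ hold throughout $Y$. The solutions $d$ of \eqref{one} form the interval
$$
I(q)=\bigcap_{a\in A_u}(\alpha_a-2\pi,\alpha_a)\ \cap\bigcap_{b\in A_v}(\beta_b-\pi,\beta_b+\pi).
$$
It is nonempty, because the intervals on the right meet pairwise. So the component of $B$ through our point is $\{(q,d):q\in Y,\ d\in I(q)\}$. If $A_u$ and $A_v$ are both empty, there is no condition on $d$.

In the situation of Proposition \ref{subdivide}, $A_v=\{b\}$ and $b\notin A_u$. Then \eqref{two} determines all the $\alpha_a$ from $\beta_b$. So the admissible directions over $q$ form a single interval, and it contains $\beta_b$.\qed

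\subsection{Proof of Lemma \ref{convex}}
Call the direction $d$ vertical. We first consider any geodesic embedding of any graph, and move its vertices vertically by $t$. In the lift, take a vertex $i$ and a vertex or closed edge $\sigma$ not containing $i$, such that the vertical line through $i$ meets $\sigma$ in exactly one point. The signed distance from $i$ to that point is an affine function of $t$, which we call a \textit{gap}. No gap vanishes at an embedding.

Conversely, consider a segment of parameters that starts at an embedding. At the first parameter that is not an embedding, either two vertices coincide or a vertex lies on an edge not incident to it. If that edge is vertical, the vertex has just reached one of its endpoints. In all cases a gap vanishes. So each component of the set of parameters giving embeddings is defined by fixing the signs of all gaps, and it is convex.

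The part $\Sigma^\circ$ of $\Sigma(z)$ where $r>0$ is the interior of a connected manifold with boundary. It is therefore a component of the kind just described, so it is open and convex, and it is dense in $\Sigma(z)$. Let $t,t'\in\Sigma(z)$. If one of them is in $\Sigma^\circ$, then so is the open segment between them.

Suppose both have $r=0$, and let $t''$ lie between them. Each gap of $G/e$ is the restriction to $\{r=0\}$ of a gap of $G$, which has constant sign on $\Sigma^\circ$. It is nonzero at $t$ and $t'$, so it has the same sign at both. Hence $t''$ gives an embedding of $G/e$. Increasing the $v$-coordinate by any small positive amount moves $t$ and $t'$ into $\Sigma^\circ$, and so it moves $t''$ into $\Sigma^\circ$. Thus $t''\cdot z\in B$.\qed

\subsection{Proof of Lemma \ref{reach}}\label{sec:reach}
We may assume that $z=\varphi\in X$. Again call the direction $d$ of $e$ vertical.

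\subsubsection{An auxiliary triangulation}
Extend $\varphi$ to a geodesic triangulation $T_0$ with the same vertices, for instance by periodically refining the constrained Delaunay decomposition of its lift \cite{Chew}. Subdivide each edge of $T_0$ that is not in $G$ at its midpoint. Then cone each triangle having such an edge from its barycenter. Call the result $T$.

Every edge of $T$ joining two vertices of $G$ is an edge of $G$, so $T$ has no loop at $v$. Consider a $3$-cycle of the lift of $T$ through a lift of $e$. Its third vertex is either a vertex of $G$ or the barycenter of a triangle on $e$. In both cases the cycle bounds a face. Hence $e$ is contractible in $T$.

The complex $T/e$ is the topological triangulation obtained by replacing the star of $v$ with the fan from $u$. Its lift is simplicial by the observation in Section \ref{sec:outline}, and it contains $G/e$ as a subgraph.

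\subsubsection{Weights}
Every vertex of $T$ is interior to the convex hull of its neighbors, so $\varphi$ is balanced on $T$ for some positive weights. Form the matrix whose $(i,j)$ entry for $i\neq j$ is the total weight of the edges from $i$ to $j$, and whose rows sum to zero. By the Perron-Frobenius theorem it has a positive left null vector. Following \cite{EL}, multiply the weights leaving each vertex by the corresponding entry of this vector. Then $\varphi$ is still balanced, and at each vertex the total incoming weight equals the total outgoing weight.

It follows that the sum $\sum_aw_a\varphi_a$ over all directed edges does not change when the vertices are moved. This sum is $0$, because $\varphi$ is balanced.

Give each directed edge of $T/e$ the sum of the weights of the directed edges of $T$ that map to it. Incoming and outgoing weights still agree at each vertex. So the analogous matrix $A$ for $T/e$ has zero row sums and zero column sums. By the maximum principle its kernel consists of the constants, and hence its image consists of all vectors with sum zero.

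Let $q^0$ be the geodesic map of $T/e$ obtained from $\varphi$ by moving $v$ to $u$. This motion is vertical, and $\varphi_e$ has no horizontal component. So $q^0$ satisfies the horizontal component of every balance equation. The errors in the vertical components add up to the vertical component of $\sum_aw_aq^0_a$, which is $0$ by the above. They therefore form a vector in the image of $A$. Thus a vertical motion of the vertices takes $q^0$ to a balanced map $q$. By Theorem \ref{tutte}, $q$ is an embedding of $T/e$, and all its triangles have positive area.

\subsubsection{The contraction}
Consider the map $(q,d,r)$ of $T$ for small $r\geq0$. It differs from $\varphi$ by a vertical motion. The triangles not containing $e$ have positive area. The two triangles on $e$ have areas equal to positive multiples of $r$, because their horizontal widths are the same as in $\varphi$.

Signed areas are affine under vertical motions. So for small $r>0$, the segment from $\varphi$ to $(q,d,r)$ consists of embeddings. The same holds for the segment from $\varphi$ to $(q,d,0)$, apart from its last point. Restricting to $G$, we conclude that $(q,d)\in B$ and that the latter segment lies in $Z$.\qed

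\subsection{Proof of Lemma \ref{product}}
Write points as $(\nu,\eta,r)$, and call the components of the slices \textit{leaves}. Let $M=Z\setminus B$. Let $U$ be the open neighborhood of $B$ consisting of the points whose segment to $(\nu,\eta,0)$ lies in $Z$. Choose a smooth function $\chi:Z\to[0,1]$ supported in $U$ and equal to $1$ near $B$. Then choose a smooth function $\rho>0$ on $B$ such that the collar
$$
C=\{(b,r):b\in B,\ 0<r<\rho(b)\}
$$
lies in $\{\chi=1\}$. Since $C\cong B\times\R$, it suffices to prove $C\cong M$. We first show the following.

\medskip
\noindent$(*)$ \textit{For all compact sets $K\subset M$ and $L\subset C$, there is a diffeomorphism $h$ of $M$ that fixes $L$ pointwise and satisfies $h(K)\subset C$.}
\medskip

For $\zeta\in\R^m$, let $O_\zeta$ be the set of $(\nu,\eta,r)\in Z$ whose segment to $(\nu,\zeta,0)$ lies in $Z$. These sets are open. By hypothesis they are unions of leaves, and they cover $Z$. Cover $K$ by $O_{\zeta_1},\dots,O_{\zeta_l}$. On the union $O$ of these sets, take a subordinate smooth partition of unity $\chi_1,\dots,\chi_l$, and define a flow by
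$$
\dot\nu=0,\qquad \dot\eta=(1-\chi)\sum_{j=1}^l\chi_j(\zeta_j-\eta),\qquad \dot r=-r .
$$

Consider a forward orbit in $O\cap M$, lying in a leaf $\Lambda$. Let $\Pi$ be the convex hull of the points $(\zeta_j,0)$ for which $\Lambda\subset O_{\zeta_j}$. It is a compact subset of $\Lambda\cap B$. While the orbit is outside $U$, its velocity is the vector from its position to a point of $\Pi$. So it stays in the convex hull of $\Pi$ and its initial point, and its distance to $\Pi$ decays exponentially. It must therefore reach a point $(\eta_1,r_1)$ of $U$.

The convex hull $\Delta$ of $\Pi$, $(\eta_1,0)$ and $(\eta_1,r_1)$ is a compact subset of $\Lambda$, and it is mapped into itself by $(\eta,r)\mapsto(\eta,0)$. At $(\eta,r)\in\Delta$, the velocity is the vector to a convex combination of $(\eta,0)$ and a point of $\Pi$. Hence the orbit stays in $\Delta$ and exists for all time. Since $r\to0$ and $C\cup B$ is a neighborhood of $\Delta\cap B$, the orbit enters $C$. In $C$ the flow only decreases $r$, so the orbit remains there.

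Multiply the vector field by a smooth function with values in $[0,1]$ that vanishes on $L$ and equals $1$ outside a compact subset of $C$. Every orbit still enters the open set $C$ and remains in it. By compactness, the flow carries $K$ into $C$ at some time $s$. Finally, cut the field off outside a compact neighborhood of the set swept out by $K$ up to time $s$. The time-$s$ map of the resulting field on $M$ proves $(*)$.

Now take compact exhaustions $K_1\subset K_2\subset\cdots$ of $M$ and $L_1\subset L_2\subset\cdots$ of $C$, each set lying in the interior of the next. Put $K_0=L_0=\emptyset$ and $f_0=\mathrm{id}$. Suppose $f_j$ is a diffeomorphism of $M$ with $K_j\subset f_j(C)$. Apply $(*)$ to
$$
K=f_j^{-1}(K_{j+1}),\qquad L=L_j\cup f_j^{-1}(K_j),
$$
and set $f_{j+1}=f_j\circ h^{-1}$. Then $K_{j+1}\subset f_{j+1}(C)$, and $f_{j+1}=f_j$ on $L$. So the sequence $f_j$ is eventually constant on each compact subset of $C$. Its limit is an injective local diffeomorphism $C\to M$ whose image contains every $K_j$.\qed

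\section{Proof of Theorem \ref{fary}}

Write $\mathcal E=\mathcal E(G,\psi)$ and $X=X(G,\psi)$. It suffices to show that for $k\geq0$, every continuous map
$$
(D^k,\partial D^k)\to(\mathcal E,X),\qquad s\mapsto f_s,
$$
is homotopic relative to $\partial D^k$ to a map into $X$. The case $k=0$ shows that $X$ is nonempty.

\subsection{Inscribing and Straightening Polygons}
The edge ends at a vertex have distinct directions, and $D^k$ is compact. So there is $c>0$ such that
$$
\operatorname{dist}(f_s(x),f_s(y))\geq c\operatorname{dist}_G(x,y)\quad\text{for all }s\in D^k,\ x,y\in G.
$$
If $\delta:G\to\R^2$ has Lipschitz constant less than $c$, then $f_s+\delta$ satisfies a bound of the same form. In particular it is injective, and it is an embedding if $\delta$ is $C^1$ on each edge.

Choose $N$ so that, for every $s$, the velocity of $f_s$ varies by less than $c/2$ on each parameter interval of length $2/N$. Let $G_N$ be obtained by dividing each edge of $G$ into $N$ equal parts, and let $g_s$ be the geodesic map of $G_N$ inscribed in $f_s$. Then $g_s-f_s$ has Lipschitz constant less than $c$, so $g_s\in\Gamma(G_N)$. For $s\in\partial D^k$ we have $g_s=f_s$.

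Subdivision preserves essential simplicity. By repeated use of Proposition \ref{subdivide}, the inclusion $\Gamma(G)\to\Gamma(G_N)$ is a homotopy equivalence. So there is a homotopy $g_{s,\tau}$ in $\Gamma(G_N)$, relative to $\partial D^k$, with $g_{s,0}=g_s$ and $g_{s,1}\in\Gamma(G)$.

\subsection{Rounding the Corners}
Let $0<\epsilon<1/(2N)$. Given a geodesic map of $G_N$, lift each edge of $G$ to a polygonal arc, extend it linearly beyond its ends, and average it over parameter intervals of length $2\epsilon$. This defines a continuous operator $R_\epsilon$ from $Q(G_N)$ to the maps that are $C^1$ on each edge of $G$. It fixes $Q(G)$ pointwise.

The operator changes a map only near the new vertices. There the new velocity is a convex combination of the velocities of two consecutive segments. For an embedding these two velocities do not point in opposite directions, so some linear functional is positive on both. That functional increases strictly along the two segments and the rounded corner. The rest of the graph has positive distance from the corner. By compactness, we can therefore choose $\epsilon$ so that every $R_\epsilon g_{s,\tau}$ is an embedding.

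By the choice of $N$, the difference $R_\epsilon g_s-f_s$ has Lipschitz constant less than $c$. So the linear homotopy from $f_s$ to $R_\epsilon g_s$ lies in $\mathcal E$. Following it by $R_\epsilon g_{s,\tau}$ gives a homotopy in $\mathcal E$, relative to $\partial D^k$, that ends in $\Gamma(G)\cap\mathcal E=X$.\qed

\section{The Plane and Convex Drawings}

\begin{theorem}
Let $\psi$ be an embedding of a finite simple graph with $n$ vertices in $\R^2$. The inclusion of the space of straight-line embeddings isotopic to $\psi$ into the space of all $C^1$ embeddings isotopic to $\psi$ is a weak homotopy equivalence. If the graph is connected and $n\geq2$, the former space is diffeomorphic to $S^1\times\R^{2n-1}$.
\end{theorem}

\begin{proof}
All the arguments above apply with the trivial lattice, except for the proof of Lemma \ref{reach}. For that lemma, view the given drawing in $\R^2/N\Z^2$, where $N$ is more than twice its diameter. The edge $e$ is still contractible there. The segment given by Lemmas \ref{convex} and \ref{reach} on this torus lifts to the required segment in the plane. Since there are no loops, the induction for a connected graph ends at a single edge. It gives $\R^2\times S^1\times\R^{2n-3}$.
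\end{proof}

The space studied by Erickson-Lin has the same diffeomorphism type as the one in Theorem \ref{main}. Here convexity allows a short deduction from known results.

\begin{theorem}
The space of geodesic embeddings with strictly convex faces, isotopic to a given one with $n$ vertices in a flat torus, is diffeomorphic to $\T^2\times\R^{2n-2}$.
\end{theorem}

\begin{proof}
The space is a product $\T^2\times X_0$. By \cite[Theorem 4.5]{EL} it is homotopy equivalent to $\T^2$, so $X_0$ is contractible. Project $X_0$ to the horizontal coordinates of the vertices, with open image $U\subset\R^{n-1}$. The determinant of each corner is affine in the vertical coordinates, and the faces remain convex as long as these determinants remain positive. So the fibers of the projection are convex.

Choose a smooth section. Take the fiberwise radial vector field about it, slowed down away from the section so as to be complete. Its flow gives $X_0\cong U\times\R^{n-1}$. In particular $U$ is contractible. If $n\leq3$, then $U\cong\R^{n-1}$. If $n\geq4$, we apply the theorem of Stallings \cite{St}: a product of two contractible open manifolds of positive dimension, with total dimension at least $5$, is diffeomorphic to a Euclidean space.
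\end{proof}

\end{document}
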